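\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Zp}{\mathcal Z}
\newcommand{\Yp}{\mathcal Y}
\newcommand{\Fp}{\mathcal F}
\newcommand{\Ho}{\mathcal H}
\newcommand{\tr}{\mathcal L}
\newcommand{\Ca}{\mathcal C_\alpha}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Hol}{\text{\rm H\"ol}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The exact modulus of entropy-continuity]
{The exact modulus of entropy-continuity for interval maps with holes}
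\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how quickly the topological entropy of a piecewise monotonic map with
a hole can change when the hole is perturbed. For transitive maps with
bi-Lipschitz branches we determine, at every hole of positive entropy, the
modulus of continuity up to constant factors and the optimal H\"older
exponent. The upper bounds hold for all maps with Lipschitz branches and
strengthen a theorem of Bandtlow and Rugh. We also prove H\"older estimates
which are locally uniform, and estimates which do not depend on the number of
components of the perturbed hole.
\end{abstract}

\maketitle

\section{Introduction and main result}

Suppose that orbits of an interval map are discarded once they enter a given
set, the hole. The topological entropy of the remaining orbits depends on the
hole in a continuous but irregular way. Take the doubling map with the hole
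$[3/4,5/6]$. There are two surviving subsystems, in which the binary
expansions avoid $11$ and $00$, respectively. Both have entropy $\log\gamma$,
where $\gamma$ is the golden mean, and orbits can pass from the first to the
second but not back. Sliding the hole to the right by $s$ opens a narrow way
back. We shall see that the entropy then rises by about
$s^{\log\gamma/(2\log 2)}$, the square root of the change one expects for a
single subsystem.

Continuity of the entropy in the hole goes back to Urba\'nski \cite{U} for
expanding circle maps and to Raith \cite{Ra} for expanding piecewise
monotonic maps. Bandtlow and Rugh \cite{BR}, who found the example above,
proved H\"older continuity for holes of any size and position. Their lower
bound for the exponent involves the entropy, an expansion rate and the order
of a pole, and they gave numerical evidence that the last of these is needed.
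Sharp results are known in special situations. Lind \cite{Li} found the order
of the entropy loss when one long word is removed from an irreducible shift of
finite type. For $x\mapsto dx \bmod 1$ with the hole $(0,t)$, Carminati and
Tiozzo \cite{CT} showed that at bifurcation parameters the exponent equals the
entropy divided by $\log d$. There are related formulae for unimodal maps
\cite{Ti,DM} and for core entropy \cite{Ke}.

Here we find the optimal exponent in the theorem of Bandtlow and Rugh, hole by
hole, together with the modulus of continuity behind it. We use their setting,
with weaker smoothness. Lebesgue measure is written $|\cdot|$.

\begin{definition}
Let $\Zp$ be a finite collection of disjoint open subintervals of a compact
interval $I$. A map $T:\bigcup\Zp\to I$ is \emph{piecewise monotonic} if each
branch $T_{|Z}$, $Z\in\Zp$, is strictly monotonic and Lipschitz. It is
\emph{regular} if the inverse branches are Lipschitz too. It is
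\emph{transitive} if $\bigcup_{n\ge1}T^nU$ is dense in $I$ for every non-empty
open interval $U\subset I$.
\end{definition}

By $T^nU$ we mean the image of the part of $U$ on which $T^n$ is defined. Let
$\Zp_n$ consist of the non-empty sets
$Z_0\cap T^{-1}Z_1\cap\dots\cap T^{-(n-1)}Z_{n-1}$ with $Z_i\in\Zp$. We assume
$\Zp_n\ne\emptyset$ for all $n$ and put
\[
 \Lambda(T)=\lim_{n\to\infty}\frac1n\log\max_{Z\in\Zp_n}\Lip(T^n_{|Z}).
\]
Let $\Ho_N$ be the set of unions of at most $N$ closed subintervals of $I$.
The elements of $\Ho=\bigcup_N\Ho_N$ are the \emph{holes}, and
$\dist(H,H')=|H\triangle H'|$. Let $\Zp_n^H$ consist of those $Z\in\Zp_n$
which contain a point $x$ with $x,\dots,T^{n-1}x\notin H$. The entropy and its
modulus of continuity at $H$ are
\begin{align*}
 h(H)&=\lim_{n\to\infty}\frac1n\log^+\#\Zp_n^H,\\
 \omega_N(H,\eps)&=\sup\{|h(H')-h(H)|: H'\in\Ho_N,\ \dist(H,H')\le\eps\}.
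\end{align*}
A family $(H_s)$, defined for $s$ near $0$, is \emph{admissible at $H$} if
$H_0=H$, it lies in some $\Ho_N$, and it is Lipschitz in $s$. We write
$\Hol(h(H_\cdot),0)$ for the supremum of the $\alpha\in(0,1]$ such that
$h(H_s)-h(H)=O(|s|^\alpha)$.

The transfer operator
\[
 (\tr_Hf)(x)=\sum_{y\in T^{-1}(x)\setminus H}f(y)
\]
acts on the space $BV$ of functions of bounded variation on $I$. If $h(H)>0$,
then $\lam=e^{h(H)}$ is an isolated eigenvalue. Let $m$ be its algebraic
multiplicity and $p$ its order as a pole of the resolvent. The theorem of
Bandtlow and Rugh concerns piecewise $C^1$ maps for which
\[
 \Xi(T)=\limsup_{n\to\infty}\frac1n\log\max_{Z\in\Zp_n}
 \frac{\sup_Z|DT^n|}{|T^nZ|}
\]
is positive and finite. It states that the entropy is continuous along
admissible families, and that if $h(H)>0$ then
\begin{equation}\label{eq:BR}
 \Hol(h(H_\cdot),0)\ge \frac{h(H)}{p\,\Xi(T)}.
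\end{equation}
One always has $\Xi(T)\ge\Lambda(T)$.

We need two further quantities, one spectral and one dynamical. Let $P$ be the
spectral projection of $\tr_H$ at $\lam$, let $Q_k=(\tr_H-\lam)^{k-1}P$, and
set
\[
 \Omega(H,\eps)=\max_{1\le k\le p}\ \sup_{|J|\le\eps}\|Q_k\chi_J\|_{BV}^{1/k},
\]
where $J$ runs through the subintervals of $I$.

For an open interval $V$, let $p(V)\in\{0,\dots,p\}$ be the order of the pole
of $(z-\tr_H)^{-1}\chi_V$ at $\lam$. Informally, $p(V)$ is the number of
subsystems of full entropy that an orbit starting in $V$ can visit in
succession. An \emph{$n$-th pullback} of $V$ is an interval $W$ on which $T^n$
is defined, such that $T^nW=V$ and $W,\dots,T^{n-1}W$ avoid $H$. Let
$\ell_n(V)$ be the length of the shortest one, or $\infty$ if there is none.
Put
\[
 \Lambda_H(V)=\limsup_{n\to\infty}\frac1n\log\frac1{\ell_n(V)},\qquad
 \kappa(H)=\sup_{V:\,p(V)\ge1}p(V)\,\Lambda_H(V).
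\]

\begin{theorem}\label{thm:main}
Let $T$ be piecewise monotonic. Then $h$ is continuous on every $\Ho_N$.
Moreover, the following hold at every hole $H$ with $h(H)>0$.
\begin{enumerate}[(a)]
\item For each $N$ there is $C$ with $\omega_N(H,\eps)\le C\,\Omega(H,\eps)$
for all $\eps>0$. Every family admissible at $H$ satisfies
\[
 \Hol(h(H_\cdot),0)\ge\frac{h(H)}{\kappa(H)}\ge\frac{h(H)}{p\,\Lambda(T)}.
\]
\item If $T$ is regular and transitive, then for all sufficiently large $N$
\[
 \omega_N(H,\eps)\asymp\Omega(H,\eps)\qquad(\eps\to0),
\]
and some family admissible at $H$ satisfies
\[
 \Hol(h(H_\cdot),0)=\frac{h(H)}{\kappa(H)}.
\]
\end{enumerate}
\end{theorem}

As usual, $\asymp$ means that the ratio is bounded away from $0$ and $\infty$.
Part (a) contains \eqref{eq:BR} and needs no assumption on $\Xi(T)$. Part (b)
says that it cannot be improved at any hole of a regular transitive map. For
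maps of constant slope the answer is explicit.

\begin{corollary}\label{cor:slope}
Suppose that all branches of $T$ are affine with slope $\pm\beta$, where
$\beta>1$, and that $h(H)>0$. Then $\kappa(H)=p\log\beta$. If in addition the
lengths $|T^nZ|$, for $n\ge1$ and $Z\in\Zp_n$, are bounded away from zero,
then
\[
 \Omega(H,\eps)\asymp\eps^{h(H)/(p\log\beta)}\qquad(\eps\to0).
\]
\end{corollary}

The additional condition holds for Markov maps. Thus for $x\mapsto dx\bmod1$
we have $\omega_N(H,\eps)\asymp\eps^{h(H)/(p\log d)}$ at every hole of
positive entropy, once $N$ is large. In particular, the factor $p$ in
\eqref{eq:BR} is needed at each such hole.

Our second theorem removes the bound on the number of components, and compares
two variable holes. Let $\Ca(E)$ be the infimum of $\sum_i|J_i|^\alpha$ over
all finite covers of $E$ by open intervals $J_i$.

\begin{theorem}\label{thm:second}
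Let $T$ be piecewise monotonic, $h(H)>0$ and $0<\alpha<h(H)/\Lambda(T)$.
\begin{enumerate}[(a)]
\item There is $C$ such that for every $H'\in\Ho$
\[
 -C\,\Ca(H'\setminus H)\le h(H')-h(H)\le C\,\Ca(H\setminus H')^{1/p}.
\]
\item For each $N$ there is $C$ such that for all $H_1,H_2\in\Ho_N$
sufficiently close to $H$
\[
 |h(H_1)-h(H_2)|\le C\dist(H_1,H_2)^{\alpha/m}.
\]
\end{enumerate}
\end{theorem}

So the order of the pole matters only when the entropy goes up. For maps of
constant slope, (a) fails for every $\alpha>h(H)/\Lambda(T)$. In (b), the
multiplicity $m$ cannot be replaced by $p$.

We point out the limits of these results. Theorem~\ref{thm:main}(b) identifies
the worst admissible family, and a particular family may be more regular.
Transitivity cannot be omitted there. At holes of zero entropy we prove only
continuity. We do not know whether the exponent in Theorem~\ref{thm:second}(b)
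is optimal at every hole of a transitive map of constant slope when $m>p$.

The proof of \eqref{eq:BR} in \cite{BR} uses the perturbation theorem of
Keller and Liverani \cite{KL}, whose exponent depends on the constants in a
Lasota--Yorke inequality. We use only a qualitative form of that theorem, and
read off the size of the perturbation from the Laurent coefficients $Q_k$. The
reverse inequality comes from positivity.

Section~\ref{sec:setup} collects the facts we need about transfer operators.
Sections~\ref{sec:upper} and \ref{sec:lower} bound the modulus of continuity
from above and from below. In Section~\ref{sec:holder} we compute the exponent
and complete the proofs of Theorem~\ref{thm:main} and its corollary.
Theorem~\ref{thm:second} is proved in Section~\ref{sec:many}.
Section~\ref{sec:ex} contains examples, including the sliding hole.

\section{Setup}\label{sec:setup}

Intervals called $J,U,V,W$ are open and non-empty. The letters $C$ and $c$
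denote positive constants which may change from line to line.

The norm on $BV$ is $\|f\|=\var f+\|f\|_1$. We write $f_j\wto f$ if $\|f_j\|$
is bounded and $\|f_j-f\|_1\to0$. In that case $\|f\|\le\liminf\|f_j\|$. Every
bounded sequence in $BV$ has a subsequence which converges in this sense. The
operator $\tr=\tr_\emptyset$ is bounded on $L^1$, because the branches are
Lipschitz. We write $\rho$ for the spectral radius.

Given $H\in\Ho_N$, let $\Yp_1$ be the collection of components of
$\bigcup\Zp\setminus H$. Define $\Yp_n$ from $\Yp_1$ as $\Zp_n$ was defined
from $\Zp$, and put $\Yp_0=\{\operatorname{int}I\}$. We identify the elements
of $\Yp_n$ with words of length $n$ over $\Yp_1$, and likewise for $\Zp_n$.
Each $Y\in\Yp_n$ is an open interval, which $T^n$ maps monotonically onto an
open interval. In an element of $\Zp_n$, the points which hit $H$ before time
$n$ form at most $Nn$ intervals. Hence each element of $\Zp_n$ contains at
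most $Nn+1$ elements of $\Yp_n$, and
\[
 \#\Zp_n^H\le\#\Yp_n\le(Nn+1)\,\#\Zp_n^H.
\]
We put $G_H(z)=\sum_{n\ge0}\#\Yp_n\,z^{-n}$.

The next two lemmas are of a standard type, compare \cite{BK,BR}. We prove
them because our maps need not be $C^1$.

\begin{lemma}\label{lem:LY}
There are constants $A_n$, depending only on $T$, $N$ and $n$, such that
\[
 \|\tr_H^nf\|\le(2Nn+3)\|f\|+A_n\|f\|_1\qquad(H\in\Ho_N,\ f\in BV).
\]
Outside the closed unit disk, the spectrum of $\tr_H$ consists of isolated
eigenvalues of finite algebraic multiplicity.
\end{lemma}

\begin{proof}
The contribution of $Z\in\Zp_n$ to $\tr_H^nf$ has variation at most
\[
 \var_Zf+2(Nn+1)\|f\|_{L^\infty(Z)},
\]
and $\|f\|_{L^\infty(Z)}\le\var_Zf+|Z|^{-1}\|f\|_1$. Summing over $Z$ gives
the inequality. The unit ball of $BV$ is compact in $L^1$, so by Hennion's
theorem \cite{He} the essential spectral radius is at most
$\lim(2Nn+3)^{1/n}=1$.
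\end{proof}

\begin{lemma}\label{lem:radius}
We have $h(H)=\log^+\rho(\tr_H)$, and for $z>e^{h(H)}$
\begin{equation}\label{eq:G}
 G_H(z)\le\frac z{z-1}\Bigl(1+2\,\#\Yp_1\,\|(z-\tr_H)^{-1}1\|_\infty\Bigr).
\end{equation}
If $h(H)>0$, then $e^{h(H)}$ is an eigenvalue of $\tr_H$.
\end{lemma}

\begin{proof}
Clearly $\|\tr_H^n\|\le C\#\Yp_n$, so $\rho(\tr_H)\le e^{h(H)}$. The function
$u_n=\sum_{Y\in\Yp_n}\chi_{T^nY}$ is a version of $\tr_H^n1$. Let $E$ be the
set of endpoints of elements of $\Yp_1$. An open interval containing $i$
points of $E$ meets at most $i+1$ elements of $\Yp_1$. Therefore
\[
 \#\Yp_{n+1}\le\#\Yp_n+\sum_{x\in E}u_n(x).
\]
For $z>\max\{1,\rho(\tr_H)\}$, the sum $\sum_nz^{-n-1}u_n$ is a lower
semicontinuous version of $(z-\tr_H)^{-1}1$. It is thus bounded everywhere by
its essential supremum, and \eqref{eq:G} follows for these $z$. In particular
$G_H(z)<\infty$, so $e^{h(H)}\le\max\{1,\rho(\tr_H)\}$.

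If $\lam=\rho(\tr_H)>1$, let $f$ be an eigenfunction for an eigenvalue of
modulus $\lam$. Then $(z-\tr_H)^{-1}|f|\ge|f|/(z-\lam)$ for $z>\lam$. Hence
$\lam$ belongs to the spectrum and is an eigenvalue.
\end{proof}

Whenever $H$ is a fixed hole with $h(H)>0$, we write $L=\tr_H$, and $X$ for
the finite-dimensional range of $P$. We fix $r\in(0,\lam-1)$ such that $\lam$
is the only spectral point of $L$ in the disk $|z-\lam|\le r$, and let
$\Gamma$ be the boundary of this disk. Then
\begin{equation}\label{eq:laurent}
 (z-L)^{-1}=\sum_{k=1}^p(z-\lam)^{-k}Q_k+R(z),
\end{equation}
with $R$ holomorphic on a neighbourhood of the disk. Since $(L-\lam)^p=0$ on
$X$,
\begin{equation}\label{eq:powers}
 \|(L_{|X})^{\pm n}\|\le Cn^p\lam^{\pm n}\qquad(n\ge1).
\end{equation}

\begin{lemma}\label{lem:order}
\begin{enumerate}[(a)]
\item For $k\ge1$, we have $Q_k\chi_V\ne0$ if and only if $k\le p(V)$.
\item If $V\subset V'$ then $p(V)\le p(V')$. Moreover $Q_p1\ne0$.
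\item If $W\subset Y\in\Yp_n$ then $p(T^nW)=p(W)$.
\item The functional $\nu(f)=\int Q_pf\,dx$ is positive, $\nu(1)>0$, and
$\nu(Lf)=\lam\nu(f)$. For $f\ge0$ we have $\|Q_pf\|\asymp\nu(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:laurent} and $Q_{k+1}=(L-\lam)Q_k$. If
$|f|\le\chi_{V'}$, then $|(z-L)^{-1}f|\le(z-L)^{-1}\chi_{V'}$ for $z>\lam$, so
$Q_kf=0$ for $k>p(V')$. This gives (b), since functions in $BV$ are bounded
and $Q_p\ne0$. For (c), note that $L^n\chi_W=\chi_{T^nW}$ and that $L$ is
invertible on $X$. Finally, $Q_p=\lim_{z\downarrow\lam}(z-\lam)^p(z-L)^{-1}$
is a positive operator, $Q_pL=\lam Q_p$, and all norms on $X$ are equivalent.
\end{proof}

We abbreviate $\nu(\chi_J)$ to $\nu(J)$, and put
\[
 \mu_k(\eps)=\sup_{|J|\le\eps}\|Q_k\chi_J\|,\qquad
 \Omega(\eps)=\Omega(H,\eps)=\max_{1\le k\le p}\mu_k(\eps)^{1/k}.
\]
Subdividing intervals, and using $Q_k1\ne0$, we obtain for $1\le k\le p$
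\begin{equation}\label{eq:doubling}
 \mu_k(n\eps)\le n\,\mu_k(\eps)\quad(n\ge1),\qquad
 \mu_k(\eps)\ge c\,\eps\quad(\eps\le1).
\end{equation}

\section{Perturbation of the leading eigenvalue}\label{sec:upper}

We begin with a qualitative version of the Keller--Liverani theorem \cite{KL}.
In this lemma $h(H)$ may be zero.

\begin{lemma}\label{lem:stab}
Let $H_j,H\in\Ho_N$ with $\dist(H_j,H)\to0$, and write $L_j=\tr_{H_j}$,
$L=\tr_H$. Let $z_j\to z$, where $|z|>1$.
\begin{enumerate}[(a)]
\item If $\|f_j\|=1$ and $\|(z_j-L_j)f_j\|\to0$, then $\liminf\|f_j\|_1>0$ and
$z$ is an eigenvalue of $L$.
\item If $z$ is not in the spectrum of $L$, then the operators
$(z_j-L_j)^{-1}$ exist and are uniformly bounded for large $j$, and
$g_j\wto g$ implies $(z_j-L_j)^{-1}g_j\wto(z-L)^{-1}g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $L_j$ are uniformly bounded on $BV$, and $f_j\wto f$ implies
$L_jf_j\wto Lf$. In (a) we have $\|(z_j^n-L_j^n)f_j\|\to0$ for each $n$, so
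Lemma~\ref{lem:LY} gives
\[
 |z|^n\le 2Nn+3+A_n\liminf\|f_j\|_1.
\]
Taking $n$ large shows that $\liminf\|f_j\|_1>0$. Any limit point $f$ of
$(f_j)$ is then non-zero and satisfies $Lf=zf$.

Spectral points of $L_j$ outside the closed unit disk are eigenvalues. So if
the first assertion in (b) failed, we would find vectors as in (a) along a
subsequence, which is impossible. Finally, every limit point $f$ of
$(z_j-L_j)^{-1}g_j$ solves $(z-L)f=g$.
\end{proof}

Suppose that $h(H)>0$. By (b) and compactness, the resolvents of the $L_j$ are
uniformly bounded on $\Gamma$ for large $j$. By dominated convergence,
\begin{equation}\label{eq:contour}
 \oint_\Gamma\phi(\zeta)(\zeta-L_j)^{-1}g_j\,d\zeta\ \wto\
 \oint_\Gamma\phi(\zeta)(\zeta-L)^{-1}g\,d\zeta
\end{equation}
whenever $g_j\wto g$ and $\phi$ is continuous. In particular, the spectral
projections $P_j$ of $L_j$ defined by $\Gamma$ satisfy $P_jg_j\wto Pg$. Taking
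$H_j=H$, we see that the $Q_k$ are continuous with respect to $\wto$.

\begin{corollary}\label{cor:cont}
The entropy is continuous on $\Ho_N$.
\end{corollary}

\begin{proof}
The numbers $\rho(L_j)$ are bounded, and they are eigenvalues when they exceed
$1$. So Lemma~\ref{lem:stab}(a) gives $\limsup h(H_j)\le h(H)$. If $h(H)>0$,
then $P_j1\wto P1\ne0$, so $L_j$ has spectrum inside $\Gamma$ for large $j$.
Since $r$ may be taken arbitrarily small, $\liminf h(H_j)\ge h(H)$.
\end{proof}

\begin{proposition}\label{prop:upper}
If $h(H)>0$, then for each $N$ there is $C$ such that
$\omega_N(H,\eps)\le C\,\Omega(\eps)$ for all $\eps>0$.
\end{proposition}

\begin{proof}
We first claim that
\begin{equation}\label{eq:support}
 \|Q_kg\|\le C\mu_k(|J|)\,\|g\|\qquad\text{if $g\in BV$ vanishes outside $J$.}
\end{equation}
Let $J=(a,b)$. A step function on $J$ has the form
$g=\sum_ic_i\chi_{(x_i,b)}$ with $x_i\ge a$ and
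$\sum|c_i|\le\|g\|_\infty+\var g$, so the claim holds for it. A general $g$ is
the $\wto$-limit of its averages over finer and finer partitions of $J$. The
claim follows from the continuity of $Q_k$.

We may assume $H\in\Ho_N$. If the proposition fails, there are $H_j\in\Ho_N$
with $\eps_j=\dist(H_j,H)>0$ and
\begin{equation}\label{eq:absurd}
 |h(H_j)-h(H)|>j\,\Omega(\eps_j).
\end{equation}
Since $h$ is bounded, \eqref{eq:doubling} forces $\eps_j\to0$. Hence
$\lam_j=e^{h(H_j)}\to\lam$, with $\lam_j\ne\lam$. For large $j$ choose $f_j$
with $L_jf_j=\lam_jf_j$ and $\|f_j\|=1$, and put
\[
 g_j=(L_j-L)f_j=\tr\bigl((\chi_H-\chi_{H_j})f_j\bigr).
\]
This is a sum of at most $4N\#\Zp$ functions of bounded norm, each supported
on an interval of length at most $C\eps_j$. Thus $g_j\wto0$, and
$\|Q_kg_j\|\le C\mu_k(\eps_j)$ by \eqref{eq:support} and \eqref{eq:doubling}.

Now $(\lam_j-L)f_j=g_j$, so \eqref{eq:laurent} gives
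\[
 f_j=\sum_{k=1}^p(\lam_j-\lam)^{-k}Q_kg_j+R(\lam_j)g_j.
\]
The last term equals
\[
 \frac1{2\pi i}\oint_\Gamma\frac{(\zeta-L)^{-1}g_j}{\zeta-\lam_j}\,d\zeta,
\]
and tends to $0$ in $L^1$ by Lemma~\ref{lem:stab}(b) and dominated
convergence. On the other hand, $\liminf\|f_j\|_1>0$ by
Lemma~\ref{lem:stab}(a). So for each large $j$ there is $k$ with
$|\lam_j-\lam|^k\le C\mu_k(\eps_j)$. This contradicts \eqref{eq:absurd}.
\end{proof}

The next lemma is needed only for Theorem~\ref{thm:second}(b).

\begin{lemma}\label{lem:uniform}
Let $h(H)>0$. For each $N$ there is $C$ such that, for all $H_1\in\Ho_N$
sufficiently close to $H$,
\[
 G_{H_1}(z)\le C\,(z-e^{h(H_1)})^{-m}\qquad(e^{h(H_1)}<z\le\lam+r).
\]
\end{lemma}

\begin{proof}
We may assume $H\in\Ho_N$. Let $H_j\to H$ in $\Ho_N$. We claim that $P_j$ has
rank at most $m$ for large $j$. Otherwise, along a subsequence, there are
$f_j=P_jf_j$ with $\|f_j\|=1$, $Pf_j=0$ and $f_j\wto f$. Then $f=Pf=0$. For
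fixed $n$, the functions
\[
 g_j=\frac1{2\pi i}\oint_\Gamma\zeta^{-n}(\zeta-L_j)^{-1}f_j\,d\zeta
\]
satisfy $L_j^ng_j=f_j$ and $\|g_j\|\le C(\lam-r)^{-n}$, and $g_j\wto0$ by
\eqref{eq:contour}. Lemma~\ref{lem:LY} gives $1\le C(2Nn+3)(\lam-r)^{-n}$,
which is false for large $n$.

So for $H_1$ near $H$, the operator $\tr_{H_1}$ has at most $m$ eigenvalues
$\zeta_i$ inside $\Gamma$, counted with multiplicity, and its resolvent is
uniformly bounded on $\Gamma$. The function
$\prod_i(\zeta-\zeta_i)\,(\zeta-\tr_{H_1})^{-1}$ is holomorphic in the disk,
so it is uniformly bounded there by the maximum principle. We have
$|\zeta_i|\le e^{h(H_1)}$, and $e^{h(H_1)}>\lam-r$ by continuity. Thus
$\|(z-\tr_{H_1})^{-1}\|\le C(z-e^{h(H_1)})^{-m}$, and \eqref{eq:G} completes
the proof.
\end{proof}

\section{Perturbations of maximal effect}\label{sec:lower}

We shall use the fact that transitivity implies the strong transitivity
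considered by Parry \cite{P66}. Statements of this kind belong to the
structure theory of piecewise monotonic maps, see \cite{Hof}. We include a
proof of the version we need.

\begin{lemma}\label{lem:cover}
Let $T$ be transitive with $h(\emptyset)>0$. For every $U$ there is $n$ such
that $O_n=\bigcup_{j=0}^nT^jU$ contains all but finitely many points of $I$.
\end{lemma}

\begin{proof}
Let $\nu$ and $\lam>1$ belong to the empty hole. The function $\nu(J)$ is
additive and continuous in the endpoints of $J$, and $\nu(TJ)=\lam\nu(J)$ if
$J\subset Z\in\Zp$. By transitivity, $I\setminus\bigcup\Zp$ is finite. We call
its elements cut points.

\emph{Step 1: $\nu(J)>0$ for all $J$.} Suppose not, and call the maximal open
intervals with $\nu=0$ gaps. Each branch maps each gap into a gap. Start from
a gap without cut points and follow the gaps containing its iterates. Either
we reach a gap containing a cut point, or by transitivity we return to the
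start. In both cases the chain is finite. Only finitely many gaps contain cut
points, so the whole forward orbit of a gap lies in finitely many gaps. This
orbit is dense, which gives $\nu(I)=0$, a contradiction.

\emph{Step 2: the open set $O=\bigcup_nO_n$ has finite complement.} Let $s>0$
be a lower bound for $\nu(U)$ and for the finitely many numbers
$\nu(K\cap Z)$, where $K$ is a component of $O$ containing a cut point and
$Z\in\Zp$ meets $K$. As $TO\subset O$, induction on $n$ shows that every
component of $O$ meeting $T^nU$ has measure at least $s$. So $O$ has finitely
many components, and it is dense.

\emph{Step 3.} A germ is a point of $I$ together with a side pointing into
$I$. The map $T$ acts on germs. Every germ has a preimage, because
$T(\bigcup\Zp)$ is a dense finite union of intervals. Call a germ covered if
some $O_n$ contains an open interval adjacent to the point on that side. The
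set $E$ of uncovered germs is finite by Step 2, and $T^{-1}E\subset E$. Hence
every germ in $E$ has exactly one preimage, and $T$ permutes $E$.

Suppose that $E\ne\emptyset$. Let $B$ be the union of the open intervals of
$\nu$-measure $\eta$ adjacent to the germs in $E$. For small $\eta$ we have
$T^{-1}B\subset B$, so an interval disjoint from $B$ never reaches $B$. This
contradicts transitivity. Thus every point of $I$ has a punctured
neighbourhood contained in some $O_n$, and the lemma follows by compactness.
\end{proof}

We also need an elementary observation. Divide $I$ into intervals $U_i$ of
equal length $\ell$, and let $0\le w\in BV$. Then
$\sum_i\ell\operatorname{ess\,inf}_{U_i}w\ge\|w\|_1-\ell\var w$. Therefore
\begin{equation}\label{eq:plateau}
 \ell\var w\le\tfrac12\|w\|_1\quad\Longrightarrow\quad
 w\ge\frac{\|w\|_1}{2|I|}\,\chi_{U_i}\ \text{ for some } i.
\end{equation}

\begin{proposition}\label{prop:lower}
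Let $T$ be regular and transitive, and let $h(H)>0$. There are $N_0$ and $C$
such that, for every sufficiently short $J$, some $H'\in\Ho_{N_0}$ satisfies
\[
 \dist(H,H')\le C|J|,\qquad
 |h(H')-h(H)|\ge\frac{\tau(J)}C,\quad\text{where }
 \tau(J)=\max_{1\le k\le p}\|Q_k\chi_J\|^{1/k}.
\]
\end{proposition}

\begin{proof}
The numbers $\tau(J)$ are bounded, and we may assume $\tau(J)>0$. We first
treat the main case $|H|>0$. Let $M\ge1$ be a large constant, to be fixed
independently of $J$, and put $\delta_0=\tau(J)/M$. We require
$2\delta_0\le r$ for all $J$.

\emph{Step 1: the resolvent applied to $\chi_J$ is large on an interval of
definite size.} The $BV$-valued polynomial
$t\mapsto\sum_kt^k\delta_0^{-k}Q_k\chi_J$ has degree at most $p$ and a
coefficient of norm at least $M$. By Lagrange interpolation, its norm is at
least $c_1M$ at some $t\in[1/2,1]$, where $c_1>0$ depends only on $p$. Put
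$z=\lam+\delta_0/t$. By \eqref{eq:laurent},
\[
 0\le w:=(z-L)^{-1}\chi_J=v+R(z)\chi_J,\qquad v\in X,\quad\|v\|\ge c_1M.
\]
Here $\|R(z)\chi_J\|$ is bounded independently of $J$ and $M$. Also
$\|v\|_1\ge c_2\|v\|$, with $c_2>0$ depending only on $X$. So for large $M$,
\[
 \|w\|_1\ge c_2\|v\|/2,\qquad\var w\le2\|v\|.
\]
Fix a division of $I$ into intervals $U_i$ of equal length at most $c_2/8$. By
\eqref{eq:plateau}, one of them, say $U$, satisfies
\begin{equation}\label{eq:large}
 w\ge c_3M\chi_U,\qquad c_3=\frac{c_1c_2}{4|I|}.
\end{equation}

\emph{Step 2: opening a way from $U$ back to $J$.} By transitivity, some
iterate of $U_i$ contains an interval $U_i'\subset H\cap Z$ with $Z\in\Zp$.
Apply Lemma~\ref{lem:cover} to the intervals $TU_i'$. We obtain $n_0$,
independent of $J$ and $M$, with the following property. For each $i$, almost
every point of $I$ equals $T^nx$ for some $x\in U_i$ and $n\le n_0$ such that
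one of $x,\dots,T^{n-1}x$ lies in $H$. Put
\[
 H'=H\setminus\bigcup_{j=1}^{n_0}T^{-j}J,\qquad L'=\tr_{H'}\ge L.
\]
We have removed a bounded number of open intervals. Their total length is at
most $C|J|$ because $T$ is regular. If $T^nx\in J$ with $n\le n_0$, then
$x,\dots,T^{n-1}x$ avoid $H'$. Hence
\begin{equation}\label{eq:return}
 \sum_{n=1}^{n_0}(L'^n-L^n)\chi_U\ge\chi_J.
\end{equation}

\emph{Step 3: $\rho(L')\ge z$.} Suppose that $\rho(L')<z$. Then
$S=(z-L)^{-1}$, $S'=(z-L')^{-1}$ and $\Delta=L'-L$ are positive operators, and
\[
 LS\le zS,\qquad S'L'\le zS',\qquad S'\Delta S=S'-S\le S'.
\]
It follows that
\[
 S'(L'^n-L^n)S=\sum_{j=0}^{n-1}S'L'^{\,n-1-j}\Delta L^jS\le nz^{n-1}S'.
\]
Apply this to $\chi_J$, sum over $n\le n_0$, and use \eqref{eq:large} and
\eqref{eq:return}. The result is
\[
 c_3M\,S'\chi_J\le n_0^2(\lam+r)^{n_0}\,S'\chi_J.
\]
Since $S'\chi_J\ge\chi_J/z$, this is impossible for large $M$. We fix such an
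$M$ and conclude that $e^{h(H')}\ge z\ge\lam+\tau(J)/M$, as required.

It remains to treat $|H|=0$, when $L=\tr$. The eigenfunction $Q_p1\ge0$ is
bounded away from zero on some interval, and hence on $I$ by
Lemma~\ref{lem:cover}. So $L^n1\le C\lam^n$, which gives $p=1$ and
$\tau(J)\le C\nu(J)$.

Take $H'=\overline J$ and $L'=\tr_{H'}$. For short $J$, the number
$\lam'=e^{h(H')}$ is close to $\lam$. By Lemma~\ref{lem:order} applied to
$H'$, there is $f\ge0$ with $L'f=\lam'f$ and $\|f\|=1$.
Lemma~\ref{lem:stab}(a) gives $\|f\|_1\ge c$, uniformly for short $J$. By
\eqref{eq:plateau}, $f\ge c\chi_U$ for some $U$ in a fixed finite collection.
By Lemma~\ref{lem:cover}, almost every point of $J$ is reached from $U$ within
a bounded time $n_0$. Splitting such an orbit at its first visit to $J$ gives
\[
 \chi_J\le\sum_{i+j\le n_0}L^i\bigl(\chi_JL'^j\chi_U\bigr)
 \le C\sum_{i\le n_0}L^i(\chi_Jf).
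\]
Thus $\nu(J)\le C\nu(\chi_Jf)$. Finally,
$(\lam-\lam')\nu(f)=\nu((L-L')f)=\lam\nu(\chi_Jf)$ and $\nu(f)\le C$. So
$\lam-\lam'\ge c\,\tau(J)$.
\end{proof}

\section{The local H\"older exponent}\label{sec:holder}

Let $h(H)>0$. For $0\le k\le p$ put
\[
 \Lambda_k=\sup\{\Lambda_H(V):p(V)\ge k\}.
\]
An $n$-th pullback $W$ of $V$ satisfies $|V|\le\Lip(T^n_{|W})|W|$, so
$\Lambda_k\le\Lambda(T)$. The counting lemmas in this section rest on an
observation familiar from Hofbauer's work \cite{Hof}: among the cylinders
meeting an interval, at most two are not contained in it.

\begin{lemma}\label{lem:count}
Let $0\le k\le p$, $\theta>\max\{\Lambda_k,0\}$ and $q\ge1$. There is $c>0$
with the following property. If $n$ is a multiple of $q$ and
$|J|<ce^{-n\theta}$, then at most $2^{n/q}$ elements $Y\in\Yp_n$ satisfy
\begin{equation}\label{eq:heavy}
 Y\cap J\ne\emptyset\quad\text{and}\quad p(Y\cap J)\ge k.
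\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the finite set of $V\in\Yp_q$ with $p(V)\ge k$. Choose $c$
such that $\ell_i(V)\ge ce^{-i\theta}$ for all $V\in\mathcal V$ and $i\ge0$.
Let $i<n$ be a multiple of $q$. An element of $\Yp_{i+q}$ has the form
$Y\cap T^{-i}V$ with $Y\in\Yp_i$ and $V\in\Yp_q$. If it satisfies
\eqref{eq:heavy}, then by Lemma~\ref{lem:order}(b) and (c) so does $Y$, and
$V$ is an element of $\mathcal V$ meeting $T^i(Y\cap J)$.

The interval $T^i(Y\cap J)$ contains no element of $\mathcal V$, since $J$ is
too short to contain an $i$-th pullback of one. So it meets at most two
elements of $\mathcal V$. The count therefore at most doubles from level $i$
to level $i+q$.
\end{proof}

\begin{proposition}\label{prop:exponent}
For $1\le k\le p$ we have $\Lambda_k\ge h(H)$ and
\[
 \liminf_{\eps\to0}\frac{\log\mu_k(\eps)}{\log\eps}=\frac{h(H)}{\Lambda_k}.
\]
Consequently $\kappa(H)=\max_{1\le k\le p}k\Lambda_k$, we have
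$p\,h(H)\le\kappa(H)\le p\,\Lambda(T)$, and
\begin{equation}\label{eq:Omegaexp}
 \liminf_{\eps\to0}\frac{\log\Omega(\eps)}{\log\eps}=\frac{h(H)}{\kappa(H)}.
\end{equation}
\end{proposition}

\begin{proof}
Denote the first limit inferior by $d_k$. Let $\theta>\max\{\Lambda_k,0\}$ and
$q\ge1$. For small $\eps$, let $n$ be the largest multiple of $q$ with
$\eps<ce^{-n\theta}$, where $c$ comes from Lemma~\ref{lem:count}. If
$|J|\le\eps$, then
\[
 Q_k\chi_J=(L_{|X})^{-n}\sum_{Y\in\Yp_n}Q_k\chi_{T^n(Y\cap J)}.
\]
By Lemmas~\ref{lem:order} and \ref{lem:count}, at most $2^{n/q}$ terms are
non-zero, and each has bounded norm. So \eqref{eq:powers} gives
$\mu_k(\eps)\le C2^{n/q}n^p\lam^{-n}$. Letting $\eps\to0$ and then
$q\to\infty$, we find $d_k\ge h(H)/\theta$. Since $d_k\le1$ by
\eqref{eq:doubling}, it follows that $\Lambda_k\ge h(H)$ and
$d_k\ge h(H)/\Lambda_k$.

Conversely, let $0<\theta<\Lambda_k$. There is $V$ with $p(V)\ge k$ which, for
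infinitely many $n$, has an $n$-th pullback $W$ with $|W|\le e^{-n\theta}$. We
have $L^nQ_k\chi_W=Q_k\chi_V\ne0$. So \eqref{eq:powers} gives
$\mu_k(e^{-n\theta})\ge cn^{-p}\lam^{-n}$ for these $n$, and
$d_k\le h(H)/\theta$.

The formula for $\kappa(H)$ follows from the definitions, because all
$\Lambda_k$ are positive. The remaining assertions are then immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Continuity is Corollary~\ref{cor:cont}. Part (a) follows from
Propositions~\ref{prop:upper} and \ref{prop:exponent}. In the situation of
(b), Proposition~\ref{prop:lower} and \eqref{eq:doubling} give
\[
 \omega_N(H,\eps)\ge c\,\Omega(\eps/C)\ge c'\,\Omega(\eps)
\]
for $N\ge N_0$ and small $\eps$. This proves the first assertion of (b).

Take $N\ge N_0$ with $H\in\Ho_N$. By \eqref{eq:Omegaexp} there are
$H^{(j)}\in\Ho_N$ such that $\eps_j=\dist(H^{(j)},H)>0$,
$\eps_{j+1}\le\eps_j/3$ and
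\[
 |h(H^{(j)})-h(H)|\ge\eps_j^{\,h(H)/\kappa(H)+o(1)}.
\]
As $x$ increases, the holes
$(H^{(j)}\cap(-\infty,x])\cup(H\cap[x,\infty))\in\Ho_{2N}$ form a path of
length $\eps_j$ from $H$ to $H^{(j)}$. Let $H_s$ run along this path at
constant speed for $s\in[\eps_j/2,\eps_j]$, and back for
$s\in[\eps_j,3\eps_j/2]$. Put $H_s=H$ for all other $s$. This family is
admissible at $H$, and its exponent is at most $h(H)/\kappa(H)$. Equality
follows from (a).
\end{proof}

For the corollary, and again in the next section, we need to know that most
cylinders of positive measure have large images.

\begin{lemma}\label{lem:growth}
Let $\lam_*>1$. There is $C$ with the following property. Let
$\Fp_j\subset\Yp_j$, $j\ge0$, be sets of cylinders of positive $\nu$-measure.
Suppose that $\Fp_0=\Yp_0$ and that each element of $\Fp_{j+1}$ lies in an
element of $\Fp_j$. Put $a_j=\sum_{Y\in\Fp_j}\nu(T^jY)$. If
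$a_{j+1}\ge\lam_*a_j$ for all $j<n$, then $\#\Fp_n\le Ca_n$.
\end{lemma}

\begin{proof}
Choose $q$ with $\lam_*^q\ge4$, and let $s$ be the least positive value of
$\nu$ on $\Yp_q$. An element of $\Fp_{j+q}$ has the form $Y\cap T^{-j}V$,
where $Y\in\Fp_j$, and $V\in\Yp_q$ meets $T^jY$ and has $\nu(V)\ge s$. For
given $Y$, all but two of these $V$ lie in $T^jY$. Hence
\[
 \#\Fp_{j+q}\le2\,\#\Fp_j+a_j/s.
\]
So $b_j=\#\Fp_j/a_j$ satisfies $b_{j+q}\le b_j/2+1/(4s)$ whenever $j+q\le n$.
Also $b_j\le\#\Yp_j/\nu(I)$ for $j\le n$. Using the latter for $j<q$ proves
the lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slope}]
Each $\Lambda_H(V)$ equals $\log\beta$ or $-\infty$. As $\Lambda_k>0$, we get
$\Lambda_k=\log\beta$ for $1\le k\le p$, and so $\kappa(H)=p\log\beta$.

Under the additional assumption, every element of $\Zp_n$ has length at least
$c\beta^{-n}$. An interval $J$ of at most this length meets at most two of
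them, so $L^n\chi_J\le2$ and $\nu(J)\le2\nu(I)\lam^{-n}$.

For the converse, apply Lemma~\ref{lem:growth} to all cylinders of positive
measure. Then $a_n=\nu(L^n1)=\lam^n\nu(I)$, so there are at most $C\lam^n$ of
them at level $n$. Their measures add up to $\nu(I)$. So one of them has
measure at least $c\lam^{-n}$, and its length is at most $|I|\beta^{-n}$.

By Lemma~\ref{lem:order}(d), these two bounds give
$\mu_p(\eps)\asymp\eps^{h(H)/\log\beta}$. By Proposition~\ref{prop:exponent},
the terms $\mu_k^{1/k}$ with $k<p$ are of smaller order than $\mu_p^{1/p}$.
\end{proof}

\section{Application: many components and uniform estimates}\label{sec:many}

We now prove Theorem~\ref{thm:second}. Since $\alpha\Lambda(T)<\log\lam$, we
can choose $\theta>\Lambda(T)$, $\lam_*\in(1,\lam)$ and $q\ge1$ with
$2^{1/q}/\lam_*\le e^{-\alpha\theta}$. Apply Lemma~\ref{lem:count} with $k=0$
to the holes $H$ and $\emptyset$, and let $c$ be the smaller of the two
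constants. For a short interval $J$, let $n(J)\ge q$ be the largest multiple
of $q$ with $|J|<ce^{-n(J)\theta}$. Then $J$ meets at most $2^{n(J)/q}$
elements of $\Yp_{n(J)}$, and at most that many elements of $\Zp_{n(J)}$.
Moreover,
\begin{equation}\label{eq:weight}
 2^{n(J)/q}\lam_*^{-n(J)}\le e^{-\alpha\theta n(J)}\le C_1|J|^\alpha.
\end{equation}
Below, $(J_i)$ is a finite family of intervals, $n_i=n(J_i)$, $n_*=\max n_i$
and $\sigma=\sum_i|J_i|^\alpha$. Since $h$ is bounded, it suffices to consider
small $\sigma$. In particular, all $n_i$ are defined.

\begin{lemma}\label{lem:up}
Let $H_1,H_2\in\Ho$ with $H_1\setminus H_2\subset\bigcup J_i$. If $z\ge\lam_*$
and $C_1\sigma G_{H_1}(z)<1$, then $h(H_2)\le\log z$.
\end{lemma}

\begin{proof}
Take a word in $\Zp_n^{H_2}$ and a point $x$ in it which avoids $H_2$ for $n$
steps. Read the word from left to right. If $T^jx\notin H_1$ at the current
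position $j$, move on by one letter. Otherwise $T^jx\in J_i$ for some $i$, and
we cut off the next $n_i$ letters as a block, stopping if too few letters are
left. This writes the word as $u_0v_1u_1\cdots v_lu_lv$. Each $u_j$ is empty
or belongs to some $\Zp_k^{H_1}$. Each $v_j$ is, for some $i$, an element of
$\Zp_{n_i}$ meeting $J_i$. The remainder $v$ is shorter than $n_*$. By
\eqref{eq:weight},
\[
 \sum_n\#\Zp_n^{H_2}z^{-n}\le
 n_*(\#\Zp)^{n_*}\sum_{l\ge0}G_{H_1}(z)^{l+1}(C_1\sigma)^l<\infty.\qedhere
\]
\end{proof}

The opposite bound uses an inductive count of words, of the kind used for
subshifts by Miller \cite{Mi}, Pavlov \cite{Pav} and Ramsey \cite{Ram}.
Lemma~\ref{lem:growth} lets us do without a Markov structure.

\begin{lemma}\label{lem:down}
There is $C_2$ such that $e^{h(H')}\ge\lam-C_2\sigma$ whenever $H'\in\Ho$,
$H'\setminus H\subset\bigcup J_i$ and $\sigma$ is sufficiently small.
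\end{lemma}

\begin{proof}
Call a word forbidden if, for some $i$, it is an element of $\Yp_{n_i}$
meeting $J_i$. Let $\Fp_n$ consist of the words in $\Yp_n$ which have positive
$\nu$-measure and no forbidden subword. Define $a_n$ and $C$ as in
Lemma~\ref{lem:growth}. Put $C_2=CC_1\lam_*\nu(I)$, and assume that
$\lam'=\lam-C_2\sigma\ge\lam_*$.

We show by induction that $a_{n+1}\ge\lam'a_n$. If this holds for all smaller
indices, then
\[
 \#\Fp_j\le Ca_j\le C\lam_*^{j-n}a_n\qquad(j\le n).
\]
The sum of $\nu(T^{n+1}Y)$ over all one-letter extensions $Y$ of words in
$\Fp_n$ equals $\lam a_n$. An extension of positive measure which is not in
$\Fp_{n+1}$ consists, for some $i$, of a word in $\Fp_{n+1-n_i}$ followed by
an element of $\Yp_{n_i}$ meeting $J_i$. By \eqref{eq:weight},
\[
 a_{n+1}\ge\lam a_n-\nu(I)\sum_i2^{n_i/q}\,C\lam_*^{1-n_i}a_n\ge\lam'a_n.
\]
This completes the induction, and shows that
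$\#\Fp_n\ge a_n/\nu(I)\ge\lam'^n$.

The points of a cylinder in $\Fp_{n+n_*}$ avoid $H\cup\bigcup J_i$, and hence
$H'$, for $n$ steps. If $H\in\Ho_N$, an element of $\Zp_n$ contains at most
$(Nn+1)\#\Yp_{n_*}$ such cylinders. Therefore $h(H')\ge\log\lam'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
The lower bound in (a) follows from Lemma~\ref{lem:down}. By \eqref{eq:G} and
\eqref{eq:laurent}, $G_H(z)\le C(z-\lam)^{-p}$ for $\lam<z\le\lam+r$. The
upper bound follows from Lemma~\ref{lem:up} with $H_1=H$, $H_2=H'$ and
$z=\lam+C'\sigma^{1/p}$, where $C'$ is a large constant.

For (b) we may assume $h(H_1)<h(H_2)$, so that $\dist(H_1,H_2)>0$. By
continuity, $e^{h(H_1)}$ is close to $\lam$. The set $H_1\setminus H_2$ has at
most $2N$ components, so it has a cover with
$\sigma\le C\dist(H_1,H_2)^\alpha$. Now apply Lemmas~\ref{lem:uniform} and
\ref{lem:up} with $z=e^{h(H_1)}+C'\sigma^{1/m}$.
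\end{proof}

The threshold for $\alpha$ in (a) is sharp for maps of constant slope $\beta$.
Indeed, let $H'$ be the union of $H$ and the closures of all $Y\in\Yp_n$. Then
$h(H')=0$, whereas
\[
 \Ca(H'\setminus H)\le\#\Yp_n\,(|I|\beta^{-n})^\alpha\to0\qquad(n\to\infty)
\]
if $\alpha>h(H)/\log\beta$.

\section{Examples}\label{sec:ex}

For a full-branch map we write $[w]$ for the open cylinder of a word $w$. We
use the following standard fact. Suppose that a set of words is uniquely
decodable and that its generating function $F(t)=\sum_wt^{\text{length}(w)}$
satisfies $F(t)>1$. Then the number of concatenations of length $n$ has
exponential growth rate (as a limit superior) at least $\log(1/t)$.

\subsection{The sliding hole}
Let $T(x)=2x\bmod1$ and $H_s=[3/4+s,5/6+s]$. It is shown in
\cite[Section~6.2]{BR} that $h(H_0)=\log\gamma$ and $p=2$. We claim that
\begin{equation}\label{eq:slide}
 h(H_s)-h(H_0)\asymp s^{\log\gamma/(2\log2)}\qquad(s\downarrow0).
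\end{equation}
Hence the exponent of this family is exactly $\log\gamma/(2\log 2)$, which
confirms the numerical observation made there.

The upper bound follows from Theorem~\ref{thm:main}(a) and
Corollary~\ref{cor:slope}. For the lower bound, choose $k$ with
$4^{-k}/24\le s<4^{-k}/6$. Consider the words
\[
 u\,11\,v\,0^{2k+3},
\]
where $u$ is a concatenation of blocks $0$ and $10$, and $v$ is a
concatenation of blocks $(01)^j1$ with $0\le j<k$. They are uniquely
decodable, since $u$ ends at the first $11$ and $v$ at the next $00$.

In an infinite concatenation of such words, every occurrence of $11$ is
followed by $0^{2k+3}$ or by one of the blocks $(01)^j1$. So every point of
the corresponding orbit is at most $3/4+2^{-2k-5}$ or at least $5/6+4^{-k}/6$,
and the orbit avoids $H_s$. With $\xi=1-t-t^2$, the generating function is
\[
 F(t)=\frac{t^{2k+5}(1-t^2)}{\xi\,(\xi+t^{2k+1})}\qquad(0<t<\gamma^{-1}).
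\]
At $t=\gamma^{-1}-c\gamma^{-k}$ we have $0<\xi\le\sqrt5\,c\gamma^{-k}$, and
$t^{2k}\gamma^{2k}\to1$ as $k\to\infty$. So $F(t)>1$ if $c$ is small and $k$
is large. Thus $h(H_s)\ge\log\gamma+c'\gamma^{-k}$, which proves
\eqref{eq:slide}.

\subsection{Poles of any order and unequal slopes}
Let $p\ge2$. Let $T$ have $2p$ increasing affine branches onto $(0,1)$, with
slopes $s_0,\dots,s_{2p-1}$, where $\sum1/s_i=1$. Call $\lfloor i/2\rfloor$
the level of the digit $i$. Let $H$ be the closure of the union of the
cylinders $[ij]$ in which $j$ has lower level than $i$.

The number of surviving words of length $n$ starting with $i$ is comparable to
$n^{p-\lfloor i/2\rfloor-1}2^n$. The images of the cylinders have lengths
bounded below, so $\|L^n\chi_{[i]}\|_1$ is of the same order. Hence
$h(H)=\log2$, the pole has order $p$, and $p([i])=p-\lfloor i/2\rfloor$.

The pullbacks $[i^{n+1}]$ show that $\Lambda_H([i])\ge\log s_i$. Conversely,
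let $l$ be the lowest level of a digit whose cylinder meets $V$. Then
$p(V)\le p-l$, and pullbacks of $V$ use only digits of level at most $l$.
Therefore
\[
 \kappa(H)=\max_i\,\bigl(p-\lfloor i/2\rfloor\bigr)\log s_i.
\]
For equal slopes, \eqref{eq:BR} is thus optimal for every value of $p$. For
the slopes $3,3,4,12$, the optimal exponent is $\log2/\log12$, which is twice
the bound \eqref{eq:BR}.

Now take equal slopes and restrict $T$ to the complement of $H$. This leaves
$\tr_H$ and $\kappa(H)$ unchanged, but no perturbation of the hole can raise
the entropy. By Theorem~\ref{thm:second}(a), every admissible family has
exponent at least $h(H)/\Lambda(T)=p\,h(H)/\kappa(H)$. So transitivity is
needed in Theorem~\ref{thm:main}(b).

\subsection{Pointwise and uniform exponents differ}
Let $T(x)=4x\bmod1$, and let $H$ be the closure of the union of all $[ij]$ in
which $i$ and $j$ have different levels. Then $h(H)=\log2$ and $p=1$, so the
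optimal pointwise exponent is $1/2$. Put
\[
 H_1=H\setminus[0\,2^a],\qquad H_2=H_1\setminus[2\,0^n].
\]
These holes are close to $H$ for large $a$ and $n$, and $h(H_1)=\log2$.

Concatenations of the words $u\,0\,2^a\,v\,2\,0^n$, with $u$ a word in $0,1$
and $v$ a word in $2,3$, avoid $H_2$. Their generating function is
$t^{a+n+2}(1-2t)^{-2}$. So for fixed $a$ and large $n$,
\[
 h(H_2)-h(H_1)\ge c_a2^{-n/2},\qquad\dist(H_1,H_2)=4^{-n-1}.
\]
No exponent above $1/4$ is valid on a neighbourhood of $H$. Thus $m$ cannot be
replaced by $p$ in Theorem~\ref{thm:second}(b).

\subsection{A map with $\Xi(T)=\infty$}
Let $a_1<a_2<\cdots$ be positive integers with $a_j/n_j\to\infty$, where
$n_j=a_1+\dots+a_{j-1}+j$. By Parry's criterion \cite{P60}, the sequence
$1\,0^{a_1}1\,0^{a_2}\cdots$ is the expansion of $1$ in some base
$\beta\in(1,2)$. Let $T(x)=\beta x\bmod1$. The cylinder given by the first
$n_j$ digits is mapped by $T^{n_j}$ to an interval of length at most
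$\beta^{-a_j}$. So $\Xi(T)=\infty$, and \eqref{eq:BR} gives no information.
However, $T$ is regular and transitive. Hence the optimal exponent at every
hole of positive entropy is $h(H)/(p\log\beta)$.

\end{document}
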